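# A short proof that lex or colex has the fewest matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keough and Radcliffe proved that, among graphs with $n$ vertices and $e$ edges, the lex graph or the colex graph has the fewest matchings, and likewise the fewest matchings of any given size. We give a short self-contained proof. Adding an isolated vertex and adding a dominating vertex act on the matching polynomial as operators $A$ and $B$ with $BA-AB=1$. After a standard compression, the theorem follows from this relation and an extremal choice of a word in $A$ and $B$.

## 1. Introduction

All graphs are finite and simple. Let $m_k(G)$ be the number of $k$-edge matchings of $G$, and let $m(G)=\sum_k m_k(G)$. The *lex graph* $\mathcal L(n,e)$ and the *colex graph* $\mathcal C(n,e)$ have vertex set $\{1,\dots,n\}$. Their edges are, respectively, the first $e$ pairs in the lists
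$$12,13,\dots,1n,23,24,\dots,2n,34,\dots\qquad\text{and}\qquad 12,13,23,14,24,34,15,\dots$$

Write $H\preceq G$ if $H$ and $G$ have the same number of vertices, the same number of edges, and $m_k(H)\le m_k(G)$ for every $k$. This relation is reflexive and transitive.

**Theorem 1.** *If $G$ has $n\ge1$ vertices and $e$ edges, then $\mathcal L(n,e)\preceq G$ or $\mathcal C(n,e)\preceq G$. In particular,*
$$m(G)\ge\min\{m(\mathcal L(n,e)),\,m(\mathcal C(n,e))\}$$
*and, for every $k$,*
$$m_k(G)\ge\min\{m_k(\mathcal L(n,e)),\,m_k(\mathcal C(n,e))\}.$$

**Previous work.** The two displayed inequalities are the main theorem of Keough and Radcliffe [5]. The case $k=2$ is due to Ahlswede and Katona [1]. The only proof of the general case that I know of is the one in [5]. It compresses $G$ to a threshold graph and reduces to a bipartite problem about rook placements on Young diagrams. It then analyses two operations on diagrams by explicit injections, shows that one of them applies to every non-lex diagram, and transfers the result back to graphs.

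**What is new.** The contribution here is a simpler proof, which uses no outside results.

- The injections between rook placements, which form the bulk of [5], are replaced by a few lines of algebra (Lemma 3). This gives the change in the matching polynomial exactly.
- No bipartite theorem, Young diagrams or characterization of threshold graphs is needed.
- The lex and colex graphs come out of a single argument that is symmetric in two letters.

The first sentence of Theorem 1 treats all $k$ at once. It is not stated in [5], although it can also be extracted from the method used there.

**Ideas from elsewhere.** The compression in Lemma 2 is due to Kelmans [4], and its effect on matchings is known [2, 5]. Our move (M1) is the word form of the out-block move of [5]. Special cases of it on binary codes are analysed by injections in [6], where the number of matchings is maximized over threshold graphs. The link between the relation $BA-AB=1$ and rook numbers is classical; see [7]. The commutation of balanced words in Lemma 3(b) is also known, and Grinberg, Roby, Wagner and Yin [3] study it in depth using lattice paths.

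## 2. The proof

### Graphs from words

For a graph $G$ on $n$ vertices, put
$$\mu(G)=\sum_k m_k(G)\,x^{n-2k}.$$
A matching that leaves $j$ vertices uncovered contributes $x^j$. Adding an isolated vertex turns this term into $x^{j+1}$. Adding a *dominating* vertex (one adjacent to all others) turns it into $x^{j+1}+jx^{j-1}$, since the new vertex either stays uncovered or is matched to one of those $j$ vertices. So the two operations act on $\mu$ as the linear operators
$$Af=xf,\qquad Bf=xf+f'.$$
By the product rule,
$$BA-AB=1. \tag{1}$$

For a word $w$ in the letters $A,B$, define a graph $G_w$ as follows. Start with no vertices and read $w$ from right to left, adding an isolated vertex for each $A$ and a dominating vertex for each $B$. Then $\mu(G_w)$ is the result of applying the operator $w$ to the polynomial $1$. Changing the rightmost letter of $w$ does not change $G_w$.

**Lemma 2.** *For every graph $G$ there is a word $w$ with $G_w\preceq G$.*

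*Proof.* Given distinct vertices $v,u$ of a graph, let $S$ and $T$ be their respective sets of neighbours outside $\{u,v\}$. *Compressing from $u$ to $v$* replaces $S$ by $S\cup T$ and $T$ by $S\cap T$, and changes nothing else. This preserves the number of edges. We claim that it increases no $m_k$.

Fix a matching $M$ that covers neither $u$ nor $v$. Let $S_0\subseteq S$ and $T_0\subseteq T$ consist of the vertices not covered by $M$. Extend $M$ by edges meeting $\{u,v\}$. Apart from adding nothing, or adding $uv$ if it is an edge, there are
$$|S_0|+|T_0|\ \text{ ways to add one edge},\qquad |S_0||T_0|-|S_0\cap T_0|\ \text{ ways to add two}.$$
Compression replaces $S_0,T_0$ by their union and intersection. This preserves the first count and lowers the second by $|S_0\setminus T_0|\,|T_0\setminus S_0|\ge0$. Summing over $M$ proves the claim.

Now use induction on the number of vertices, starting from the graph with none. Choose $H\preceq G$ whose maximum degree is as large as possible, attained at a vertex $v$. Then $v$ is dominating or $H$ has an isolated vertex. Otherwise some non-neighbour $z\ne v$ of $v$ has a neighbour $u$, and compressing from $u$ to $v$ increases the degree of $v$.

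Let $y$ be an isolated or dominating vertex of $H$. By induction, $G_U\preceq H-y$ for some word $U$. Both $A$ and $B$ preserve coefficientwise inequalities between polynomials. Hence $G_{AU}\preceq H$ if $y$ is isolated, and $G_{BU}\preceq H$ if $y$ is dominating. ∎

### Two moves

Let $X,Y$ denote the letters $A,B$ in either order. The *height* $h(W)$ of a word $W$ is its number of $X$'s minus its number of $Y$'s. A word of height $0$ is *balanced*.

**Lemma 3.** *The following identities of operators hold.*

*(a) $XYWYX-YXWXY=h(W)\,W$ for every word $W$.*

*(b) $PQ=QP$ for all balanced words $P,Q$.*

*Proof.* Exchanging $X$ and $Y$ negates both sides of (a) and does not affect (b), so assume $X=A$. Put $N=AB$. By (1), $BA=N+1$, so $NA=A(N+1)$ and $NB=B(N-1)$. Moving $N$ through a word one letter at a time gives
$$NW=W\bigl(N+h(W)\bigr). \tag{2}$$
The left side of (a) is therefore
$$NW(N+1)-(N+1)WN=NW-WN=h(W)\,W.$$

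A nonempty balanced word has the form $U(AB)V$ or $U(BA)V$, where $UV$ is a shorter balanced word. By (2), it equals $UV(N+c)$ for some integer $c$. By induction, every balanced word is a polynomial in $N$, and (b) follows. ∎

A *move* replaces a block of consecutive letters of a word in one of two ways:

- **(M1)** $XYWYX\to YXWXY$, where $h(W)\ge0$;
- **(M2)** $PQ\to QP$, where $P$ and $Q$ are balanced, $P$ begins with $X$, and $Q$ begins with $Y$.

Order the words of a given length as in a dictionary, with $Y$ before $X$. Each move preserves the number of each letter and produces an earlier word. Moreover,
$$\text{if a move turns } w \text{ into } w', \text{ then } G_{w'}\preceq G_w. \tag{3}$$
Indeed, (M2) leaves $\mu$ unchanged by Lemma 3(b). If (M1) is applied to a word $w=U\,XYWYX\,V$ of length $n$, then Lemma 3(a) gives
$$\mu(G_w)-\mu(G_{w'})=h(W)\,\mu(G_{UWV}).$$
The right side has nonnegative coefficients, so no $m_k$ increases. Its degree is at most $n-4$, so the number of edges, which is the coefficient of $x^{n-2}$, is unchanged.

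**Lemma 4.** *Suppose a word $V$ begins and ends with $X$, contains at least two $Y$'s, and has $h(V)\ge0$. Then some move applies to $V$.*

*Proof.* Write $V=X^aYWYX^b$ with $a,b\ge1$. If $h(W)\ge0$, then (M1) applies. Otherwise put $g=h(X^aYW)$, so that $g<a$.

If $g\ge0$, then (M2) applies with $P=X^{a-g}YW$ and $Q=YX$.

If $g<0$, read $V$ from left to right as a walk starting at $0$, with a step up for each $X$ and a step down for each $Y$. The walk begins with a step up, later becomes negative, and ends at $h(V)\ge0$. Let $P$ be the part before its first step from $0$ to $-1$. Let $Q$ be the part from that step until the next return to $0$. Then (M2) applies to $PQ$. ∎

### Proof of Theorem 1

By Lemma 2, there are words $w$ with $G_w\preceq G$, and they all have length $n$. Choose such a word $w$ and a letter $X\in\{A,B\}$ so that the number of $X$'s in $w$ is as large as possible. Keeping $X$ and this number fixed, take $w$ to be the earliest such word.

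We have $h(w)\ge0$, since otherwise $Y$ would have been a better choice of letter. Also $w$ ends with $X$, since a final $Y$ could be changed to $X$ without changing $G_w$. Thus $w=Y^pV$ for some $p\ge0$, where $V$ begins and ends with $X$ and $h(V)\ge0$.

By (3) and the choice of $w$, no move applies to $w$. By Lemma 4, $V$ contains at most one $Y$. Hence
$$w=Y^pX^a\qquad\text{or}\qquad w=Y^pX^aYX^b.$$

If $X=A$, then $G_w$ is obtained by adding $p$ dominating vertices to a graph that is edgeless or consists of one star and isolated vertices. This is a lex graph.

If $X=B$, then $G_w$ consists of $p$ isolated vertices, a clique, and at most one further vertex joined to part of the clique. This is a colex graph.

Since $G_w$ has $n$ vertices and $e$ edges, it is isomorphic to $\mathcal L(n,e)$ or $\mathcal C(n,e)$. This proves the first assertion, which contains the inequality for each $m_k$. Summing $m_k(G_w)\le m_k(G)$ over $k$ gives the inequality for $m$. ∎

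## 3. Two by-products

Nothing in this section is needed for Theorem 1.

**Weighted counts.** By Theorem 1, for any weights $c_k\ge0$, the sum $\sum_k c_km_k(G)$ is minimized by $\mathcal L(n,e)$ or $\mathcal C(n,e)$. The last section of [5] raises the problem of minimizing $\sum_k m_k(G)\lambda^k$ for a given $\lambda>0$. That problem therefore reduces to comparing these two graphs.

**Bipartite graphs.** The same argument gives the bipartite theorem of [5]. Let $1\le\ell\le r$. The *lex bipartite graph* $L_{\ell,r}(e)$ has $\ell$ left vertices, $r$ right vertices and $e$ edges, and all its left vertices except at most one have degree $0$ or $r$.

**Theorem 5** (Keough and Radcliffe [5]). *If $G$ is bipartite with $\ell$ left vertices, $r\ge\ell$ right vertices and $e$ edges, then $L_{\ell,r}(e)\preceq G$.*

*Proof.* Work with bipartite graphs with specified sides, and compare only graphs with the same side sizes. In place of $\mu$, use $\sum_k m_k(G)x^{r-k}$, which counts matchings by their uncovered right vertices. Let $A$ add an isolated right vertex, and let $B$ add a left vertex joined to all right vertices. Define $G_w$ accordingly. Now $Af=xf$ and $Bf=f+f'$, so (1) and Lemma 3 still hold. So does (3), because (M1) subtracts a polynomial with nonnegative coefficients and degree at most $r-2$, while the number of edges is the coefficient of $x^{r-1}$.

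Lemma 2 also carries over. If there are no left vertices, every vertex is an isolated right vertex. Otherwise choose $H\preceq G$ and a left vertex $v$ with degree as large as possible. Compression between two left vertices preserves the bipartition, so every right vertex not adjacent to $v$ is isolated. Thus $H$ arises from a smaller graph by $A$ or $B$, and the induction proceeds as before.

Take $X=A$, and let $w$ be the earliest word with $r$ letters $A$ and $\ell$ letters $B$ such that $G_w\preceq G$. Write $w=B^pVB^s$, where $V$ begins and ends with $A$. Then $h(V)\ge r-\ell\ge0$ and no move applies, so $V$ contains at most one $B$ by Lemma 4. Hence $G_w$ has $p$ left vertices of degree $r$, $s$ left vertices of degree $0$, and at most one other left vertex. It is therefore isomorphic to $L_{\ell,r}(e)$. ∎
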